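# Every infinite field has a strictly minimal topology that is not of type V

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nachbin introduced strictly minimal topological fields in 1949. Topologies induced by absolute values and valuations are strictly minimal, and it has been an open problem whether there are any others. We prove that every infinite field, including $\mathbb Q$ and $\overline{\mathbb F}_p$, carries continuum many metrizable strictly minimal field topologies that are not even locally bounded. Their completions are again fields with these properties.

## 1. Introduction

All topologies are Hausdorff. A nondiscrete topological field $(K,\tau)$ is *strictly minimal* (or *straight*) if $\tau$ is the only topology making $K$ a topological vector space over $(K,\tau)$. Such a topology is *minimal*: there is no strictly coarser ring topology.

Nachbin [10] showed that these are exactly the fields over which every linear functional with closed kernel is continuous. He also showed that the complete ones are exactly the fields over which every finite-dimensional space has a unique vector topology.

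A set $B\subseteq K$ is *bounded* if for every neighbourhood $U$ of $0$ there is a neighbourhood $V$ of $0$ with $VB\subseteq U$. The topology is *locally bounded* if some neighbourhood of $0$ is bounded. It is *of type V* (or *locally retrobounded*) if $(K\setminus U)^{-1}$ is bounded for every neighbourhood $U$ of $0$. Type V implies locally bounded, because $1\notin UU$ gives $U\setminus\{0\}\subseteq (K\setminus U)^{-1}$.

**Previous results.** By Kowalsky–Dürbaum [5] and Fleischer [3], the nondiscrete topologies of type V are exactly those induced by nontrivial absolute values and valuations. All of them are strictly minimal [14]. The converse is recorded as open by Warner [14, p. 487] and by Megrelishvili and Shlossberg [8, §2].

> **Problem.** Is every strictly minimal topological field of type V?

Field topologies that are not locally bounded have long been known: see Mutylin [9], Kiltinen [4], Podewski [11] and Marcos [7]. To my knowledge, none has been shown to be minimal. We answer the problem negatively, on every infinite field.

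**Theorem A.** *Every infinite field carries at least $2^{\aleph_0}$ nondiscrete metrizable field topologies that are strictly minimal and not locally bounded. In particular, these are minimal ring topologies that are not of type V.*

Thus $\mathbb Q$ has minimal ring topologies other than the real and $p$-adic ones. The field $\overline{\mathbb F}_p$ has strictly minimal topologies although it has no nontrivial valuation or absolute value.

**Theorem B.** *The completion $L$ of any of these topological fields is a strictly minimal topological field that is not locally bounded. Every continuous ring homomorphism from $L$ to a topological ring has closed image.*

By Nachbin's theorem, uniqueness of finite-dimensional vector topologies therefore does not characterize the complete fields of type V, in any characteristic.

**Method and credit.** The starting point is a dichotomy of Banakh and Bardyla [1, §6] for countable semigroups with finite-to-one shifts. A finite cover by fibres of polynomials forces closedness. If there is no such cover, one can choose a sequence whose terms avoid all equations of bounded complexity over their predecessors, and this sequence produces a topology. Inductive topologizations of fields appear earlier in [4, 11].

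In §2 we use such a generic sequence to construct "approximate places", which send its terms to $0$ or to $1$ as we please. In §4 we compose these maps at random and topologize the field by convergence in a submeasure. Strict minimality (§5) comes from an analogue of the covering half of the dichotomy. In a strictly coarser topology, the pole sets of finitely many small elements cover almost all of the sample space, and a polynomial identity then makes $1$ small.

The submeasure is built in §3 by the technique of Roberts [12], Farah [2] and Talagrand [13], from whom we take the holes, the weights and the selection argument. We need a variant of their constructions and prove it in full.

For fields of infinite transcendence degree, such as $\mathbb R$ and $\mathbb C$, coin-tossing measure suffices. A reader who wants just one counterexample can skip Case 2 of §2 and all the proofs in §3.

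## 2. Approximate places

Fix an infinite field $K$, an element $\lambda\in K\setminus\{0,1\}$ and an algebraic closure $\Omega$ of $K$. Put $P=\Omega\cup\{\infty\}$. We use the following partial operations on $P$:

- $a\pm b$ is defined when $a,b\in\Omega$.
- $ab$ is defined unless $\{a,b\}=\{0,\infty\}$. A defined product with a factor $\infty$ equals $\infty$.
- $a^{-1}$ is always defined, with $0^{-1}=\infty$ and $\infty^{-1}=0$.

Given a function $g:\Omega\to K$, define two further operations $g,e:P\to\Omega$ by
$$e(a)=a\,g(a)\quad(a\in\Omega),\qquad g(\infty)=0,\qquad e(\infty)=1 .$$
Neither takes the value $\infty$.

Let $\pi:P\to P$ be any map fixing $0,1,\infty$. We say that $\pi$ *respects* the pair $(a,b)\in P^2$ if

- $\pi(a*b)=\pi(a)*\pi(b)$ for $*\in\{+,-,\cdot\}$ whenever the right side is defined (the left side is then defined too), and
- $\pi(a^{-1})=\pi(a)^{-1}$, $\pi(g(a))=g(\pi(a))$ and $\pi(e(a))=e(\pi(a))$.

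The following is immediate from the definition.

**(C)** If $\rho$ respects $(a,b)$ and $\pi$ respects $(\rho a,\rho b)$, then $\pi\circ\rho$ respects $(a,b)$.

**Proposition 1.** *There are a function $g:\Omega\to K$, sets $\{0,1\}\subseteq A_1\subseteq A_2\subseteq\cdots$ with union $\Omega$, and elements $y_n\in K$ with $y_n,\lambda y_n\in A_{n+1}$, with the following property.*

*For all $n\ge1$, $x\in\{y_n,\lambda y_n\}$, $\beta\in\{0,1\}$ and $S\subseteq P^2$ with $|S|\le2^{n+2}$, some map $\pi:P\to P$ fixes $A_n\cup\{\infty\}$ pointwise, sends $x$ to $\beta$, and respects all pairs in $S$.*

*If $K$ has infinite transcendence degree over its prime field, this holds even for $S=P^2$.*

*Proof.* We use Chevalley's extension theorem [6, Ch. VII, §3]: a homomorphism from a subring of a field to $\Omega$ extends to a $P$-valued place of that field. Hence a $P$-valued place of a field $F$ extends to every larger field, and finite values may be prescribed on any family algebraically independent over $F$. In particular:

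**(E)** Let $\pi$ be a $P$-valued place of $F$, let $a_i\in F$, and let $(v_i)$ be algebraically independent over $F$. Then $\pi$ extends to a place with $\pi(v_i)=g(\pi a_i)$ and $\pi(a_iv_i)=e(\pi a_i)$ for all $i$.

Indeed, if $\pi a_i\neq\infty$, prescribe $v_i\mapsto g(\pi a_i)$. If $\pi a_i=\infty$, prescribe $a_iv_i\mapsto1$, which forces $v_i\mapsto0$.

**Case 1: $K$ has infinite transcendence degree $\kappa$ over its prime field $F_0$.** Then $|\Omega|=\kappa$. Partition a transcendence basis of $K$ over $F_0(\lambda)$ into elements $y_1,y_2,\dots$ and sets $Y_1,Y_2,\dots$ of size $\kappa$. Put $A_0=\emptyset$. Let $A_1$ be the algebraic closure of $F_0(\lambda)$ in $\Omega$, and let $A_{n+1}$ be that of $A_n(y_n,Y_n)$. Let $g$ map each $A_n\setminus A_{n-1}$ injectively into $Y_n$.

Given $n,x,\beta$, start with the identity place of $A_n$. It commutes with $g$ and $e$ at all points of $A_{n-1}$. Extend it to $A_n(y_n)$ by $x\mapsto\beta$. For $j=n,n+1,\dots$ in turn, apply (E) to the elements $a\in A_j\setminus A_{j-1}$ and the independent elements $g(a)$, and then extend the place to $A_{j+1}$. The union is a place of $\Omega$ commuting with $g$ and $e$. Extended by $\infty\mapsto\infty$, it respects every pair.

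**Case 2: $K$ has finite transcendence degree.** Then $\Omega$ is countable. Enumerate it without repetitions as $a_1,a_2,\dots$. Following the proof of [1, Theorem 6.4], choose $u_1,u_2,\ldots\in K$ recursively so that:

$(*_i)$ If $Q$ is an integer polynomial whose degree and absolute values of coefficients are at most $i$, and $Q(a_1,\dots,a_i,u_1,\dots,u_{i-1},X)$ is nonzero in $\Omega[X]$, then $u_i$ is not a root of it.

Each condition excludes only finitely many elements of the infinite field $K$. Define $g(a_i)=u_{2i}$.

*Claim.* Let $A\subseteq\Omega$ be finite with $0,1\in A$, and let $M\ge1$, $s\in\{1,\lambda\}$, $\beta\in\{0,1\}$. For all sufficiently large odd $i$, every list of $M$ pairs is respected by some map that fixes $A\cup\{\infty\}$ pointwise and sends $su_i$ to $\beta$.

Suppose this fails for odd $i_1<i_2<\cdots$, with lists $S_1,S_2,\dots$ as witnesses. Take ultrapowers $\Omega^*$, $P^*$, $\mathbb N^*$ by a nonprincipal ultrafilter on $\mathbb N$. The sequences $(a_j)$ and $(u_j)$ extend to indices in $\mathbb N^*$, and $g,e$ extend to $P^*$. The sequence $(i_r)$ defines an infinite odd $i\in\mathbb N^*$, and $(S_r)$ defines a list $S^*$ of $M$ pairs from $P^*$.

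For infinite $j\in\mathbb N^*$, let $F_j$ be the subfield of $\Omega^*$ generated by all $a_l$ with $l\le j$ and all $u_l$ with $l<j$, where $l\in\mathbb N^*$. It contains $\Omega$. The element $u_j$ is transcendental over $F_j$. Indeed, an algebraic relation would be given by one fixed integer polynomial in $u_j$ and finitely many of these generators, and by Łoś's theorem this contradicts the conditions $(*)$.

Let $a_{l_1},\dots,a_{l_p}$ be the distinct entries of $S^*$ outside $P$. Their indices are infinite. Start with the identity place of $\Omega$, and treat the distinct indices $i,2l_1,\dots,2l_p$ in increasing order. At the index $j$, first extend the current place to $F_j$. Then extend it to $F_j(u_j)$ as follows:

- if $j=i$, send $su_i$ to $\beta$;
- if $j=2l$, apply (E) to $a_l\in F_j$ and $u_j=g(a_l)$.

Finally, extend the place to $\Omega^*$. We obtain a map $\rho:P^*\to P$ that fixes $P$, sends $su_i$ to $\beta$, and satisfies the equations defining "respects" for every pair in $S^*$.

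Let $D\subseteq P^*$ be the finite set consisting of $A\cup\{\infty,su_i\}$, the entries of $S^*$, and the results of all defined operations on its pairs. Represent each $d\in D$ by a sequence $(d_r)$. For almost all $r$, the map $d\mapsto d_r$ is injective on $D$, fixes $A\cup\{\infty\}$, and carries $su_i$, $S^*$ and those results to $su_{i_r}$, $S_r$ and the corresponding results. For such an $r$, put $\pi(d_r)=\rho(d)$ for $d\in D$, and let $\pi$ be the identity elsewhere. This map contradicts the choice of $S_r$, which proves the claim.

Now put $A_1=\{0,1\}$. Given $A_n$, let $y_n=u_i$ for an odd $i$ so large that the claim applies with $A=A_n$, $M=2^{n+2}$ and all four choices of $(s,\beta)$. Put $A_{n+1}=A_n\cup\{a_n,y_n,\lambda y_n\}$. ∎

## 3. A submeasure with a zero–one law

Let $T_1,T_2,\dots$ be nonempty sets and put $T=\prod_nT_n$. For each $n$, let $\mathcal B_n$ be a family of subsets of $T_n$ such that **no $2^{n+2}$ or fewer members of $\mathcal B_n$ cover $T_n$**.

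An *interval* is a nonempty finite interval of positive integers, and $I<J$ means $\max I<\min J$. An *$I$-set* is a subset of $T$ that depends only on the coordinates in $I$. An *exceptional set at $n$* is a set
$$\{t\in T:t_n\in\Gamma(t)\},$$
where $\Gamma:T\to\mathcal B_n$ depends only on finitely many coordinates, all greater than $n$.

**Proposition 2.** *There is a monotone, finitely subadditive function $\nu$ on the subsets of $T$ with the following properties.*

(a) *$\nu(\emptyset)=0$ and $\nu(T)=1$.*

(b) *$\nu(X)\le2^{-n}$ for every exceptional set $X$ at $n$.*

(c) *For all $\varepsilon,\delta>0$ there is $N=N(\varepsilon,\delta)$ such that, if $I_1<\dots<I_N$ and each $B_i$ is an $I_i$-set with $\nu(B_i)\ge\varepsilon$, then $\nu(T\setminus\bigcup_iB_i)<\delta$.*

(d) *$\nu$ is invariant under every permutation of a factor $T_n$ that maps each member of $\mathcal B_n$ onto itself.*

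### Tests and holes

A *test* is a subset of $T$ together with a presentation of one of the two kinds below. It has a *type* and a *weight*. Families of tests are always finite and may have repetitions. The weight of a family is the sum of the weights of its members.

- An *elementary test at $n$* is an exceptional set at $n$. It has type $\infty$ and weight $2^{-n}$. It is *supported in* $J$ if $n\in J$ and $\Gamma$ depends only on coordinates in $J$.

- A *compound test* of type $k\in\{1,2,\dots\}$ and length $N\ge2$ is a set $T\setminus(H_1\cup\dots\cup H_N)$, where the $(H_i,J_i)$ are $k$-holes and $J_1<\dots<J_N$. It is *supported in* $J$ if all $J_i\subseteq J$. Its weight is
$$w_k(N)=\max\bigl\{2^{-k},\ 4\,(2^{k+5}/N)^{\alpha_k}\bigr\},\qquad \alpha_k=8^{-k}.$$

- A *$k$-hole* is a pair $(H,J)$, where $J$ is an interval and $H$ is a $J$-set not covered by any family of weight $<1$ consisting of tests of type $>k$ supported in $J$.

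This is a valid recursion on $|J|$, because the holes of a compound test supported in $J$ have intervals strictly shorter than $J$.

The formula for the weights gives two facts.

**(W1)** In a family of weight $<4$ there are fewer than $2^{k+2}$ tests of type $k$, and each has length $>2^{k+5}$.

**(W2)** Suppose we *shorten* a test of type $k$ and length $N$ by keeping at least $N/D$ of its holes, and at least two. Then its set can only grow, and its weight is multiplied by at most $D^{\alpha_k}$.

### Patching

Let $W_1<\dots<W_s$ be intervals, called *windows*. A test is *inside* $W_j$ if it is elementary at some $n\in W_j$, or compound and supported in $W_j$. A test is *outside* if it is elementary at some $n\notin\bigcup_jW_j$, or compound with all its intervals disjoint from $\bigcup_jW_j$.

**Lemma 3.** *For $j\le s$, let $H_j$ be a $W_j$-set and $\mathcal F_j$ a family of tests inside $W_j$. Let $\mathcal G$ be a family of outside tests. Assume that*

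1. *for each $j$, no family supported in $W_j$ with the same types and weights as $\mathcal F_j$ covers $H_j$;*
2. *no family with the same types and weights as $\mathcal G$ covers $T$.*

*Then some point of $\bigcap_jH_j$ avoids all tests of $\mathcal F_1,\dots,\mathcal F_s,\mathcal G$.*

*Proof.* The tests of $\mathcal F_j$ do not depend on coordinates below $W_j$. If we freeze the finitely many coordinates above $W_j$ on which they depend, we get a family supported in $W_j$ with the same types and weights. By (1), we can choose the coordinates in $W_j$, as a function of the frozen values, so as to lie in $H_j$ and avoid $\mathcal F_j$.

Define $f:T\to T$ by overwriting the coordinates in $W_s,W_{s-1},\dots,W_1$, in this order, with these choices. Every point $f(t)$ lies in $\bigcap_jH_j$ and avoids all the $\mathcal F_j$.

The coordinate $f(t)_i$ depends only on finitely many coordinates of $t$, all of index $\ge i$, and it equals $t_i$ off the windows. So if $X\in\mathcal G$ is elementary at $n$, then $f^{-1}(X)$ is again elementary at $n$. If $X\in\mathcal G$ is compound, then $f^{-1}(X)=X$. By (2), some $t$ avoids all these preimages, and $f(t)$ is the required point. ∎

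A system of $s$ windows *captures* an elementary test at $n$ if $n$ lies in a window. It captures a compound test if more than half of the test's intervals are contained in windows. Two systems with disjoint unions cannot capture the same test. For a compound test of length $N\ge8s$ we have:

**(W3)** If the test is captured, more than $N/(2s)$ of its intervals lie in a single window. If it is not captured, at least $N/2-2s\ge N/4$ of its intervals miss all the windows.

For the second statement, note that an interval that meets a window without being contained in it contains an endpoint of that window.

### The main estimate

Put $c_k=2^{2-2^{1-k}}$. Then $c_1=2$, $c_k<4$ and $c_{k+1}=2^{2^{-k}}c_k$.

**Lemma 4.** *A family of weight $<c_k$ consisting of tests of types $\ge k$ does not cover $T$.*

*Proof.* Fix $p\geq k$ and consider only families whose compound tests have types $\le p$. We use downward induction on $k$, starting from $p+1$.

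For $k=p+1$ all the tests are elementary, and fewer than $2^{n+2}$ of them are at any given $n$. Fix arbitrarily the coordinates above the largest $n$ that occurs, and choose the remaining ones in decreasing order. Each $t_n$ must avoid fewer than $2^{n+2}$ members of $\mathcal B_n$, which are already determined. This is possible.

Now let $k\le p$, and let $s$ be the number of tests of type $k$. If $s=0$, the induction hypothesis applies. Otherwise (W1) shows that $s<2^{k+2}$ and that every compound test in the family has more than $8s$ holes.

We select eight holes from each test of type $k$ so that all $8s$ intervals are disjoint. This is Roberts's selection argument. Take the test whose eighth interval ends first and select its first eight holes. Discard the first eight holes of each of the other $s-1$ tests, and repeat with those tests.

Split the selected holes into eight systems, each containing one hole from every test of type $k$. For one of these systems, say $(H_j,W_j)_{j\le s}$, the tests of type $>k$ captured by its windows have total weight $<4/8=1/2$.

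Using (W3), shorten every compound test of type $>k$ so that it is inside a window if it is captured, and outside if it is not. A test of length $N$ keeps at least $N/2^{k+3}\ge2$ holes. By (W2), each weight is multiplied by at most
$$2^{(k+3)\alpha_{k+1}}\le2^{2^{-k}}<2 .$$

The captured tests now form families $\mathcal F_j$ inside $W_j$, of weight $<1$. The uncaptured tests of type $>k$ form a family $\mathcal G$ of outside tests, of weight $<c_{k+1}$. Condition (1) of Lemma 3 holds because $(H_j,W_j)$ is a $k$-hole, and condition (2) holds by induction. The point given by Lemma 3 avoids all tests of type $>k$. It lies in a hole of each test of type $k$, so it avoids those as well. ∎

### Proof of Proposition 2

Let $\nu(B)$ be the minimum of $1$ and the infimum of the weights of families covering $B$. This function is monotone and subadditive, and it satisfies (b). Lemma 4 with $k=1$ gives (a). A permutation as in (d) maps elementary tests to elementary tests, preserving weights and supports. By induction on $|J|$ it maps $k$-holes to $k$-holes, which gives (d).

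For (c), fix an integer $q\ge2/\varepsilon$. We first show that
$$\nu(B_1\cup\dots\cup B_q)=1\tag{3.1}$$
whenever $I_1<\dots<I_q$ and each $B_i$ is an $I_i$-set with $\nu(B_i)\ge\varepsilon$.

Suppose a family of weight $<1$ covers this union. Regard each $I_i$ as a system with one window. Some $I_i$ captures tests of total weight $<1/q$. Shorten the compound tests by (W3) with $s=1$, which multiplies weights by at most $4^{1/8}<2$. The tests inside $I_i$ then have total weight $<2/q\le\nu(B_i)$, and the outside tests have total weight $<2=c_1$. By Lemmas 3 and 4, some point of $B_i$ is not covered. This contradiction proves (3.1).

By (3.1), such a union, together with the smallest interval containing $I_1,\dots,I_q$, is a $k$-hole for every $k$. Choose $k$ with $2^{-k}<\delta$, and then $N'\ge2$ with $w_k(N')=2^{-k}$. Put $N=qN'$. Grouping $B_1,\dots,B_N$ into consecutive blocks of $q$ sets presents $T\setminus\bigcup_iB_i$ as a test of weight $2^{-k}$. ∎

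## 4. The topology

Take the data of Proposition 1, and choose $x_n\in\{y_n,\lambda y_n\}$ for each $n$. Let $T_n$ be the set of triples $(\pi^0,\pi^1,\beta)$ in which $\beta\in\{0,1\}$, the maps $\pi^0,\pi^1:P\to P$ fix $A_n\cup\{\infty\}$ pointwise, and
$$\pi^0(x_n)=0,\qquad\pi^1(x_n)=1 .$$
For $(a,b)\in P^2$, let $B_n(a,b)$ be the set of triples in which $\pi^0$ or $\pi^1$ fails to respect $(a,b)$. By Proposition 1, the set $T_n$ is nonempty and the family $\mathcal B_n$ of these sets satisfies the hypothesis of §3. Let $\nu$ be given by Proposition 2.

(In Case 1 one may instead fix maps $\pi^0,\pi^1$ respecting all pairs, for each $n$. Then $T=\{0,1\}^{\mathbb N}$, the sets $B_n(a,b)$ are empty, and coin-tossing outer measure satisfies (a)–(d). Property (c) follows from independence.)

For $t\in T$ with $t_n=(\pi^0,\pi^1,\beta)$, write $\beta_n=\beta$ and $\pi_n=\pi^\beta$. We suppress $t$ from the notation. By (d), $\nu$ is invariant under flipping any $\beta_n$. Subadditivity therefore gives
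$$\nu(E)\ge2^{-N}\quad\text{if $E$ is defined by prescribing $N$ of the bits }\beta_n.\tag{4.1}$$

For $m\ge0$ and $a\in P$, define
$$\Pi_ma=\pi_{m+1}\circ\cdots\circ\pi_r(a),\qquad\text{where } r\ge m\text{ and }a\in A_{r+1}\cup\{\infty\}.$$
This does not depend on the choice of $r$. As a function of $t$, it depends only on the coordinates $m+1,\dots,r$. Moreover:

- $\Pi_m$ fixes $A_{m+1}\cup\{\infty\}$ pointwise.
- $\Pi_{m}=\pi_{m+1}\circ\Pi_{m+1}$. Hence, if $\Pi_na\in\{0,1,\infty\}$, then $\Pi_ma=\Pi_na$ for all $m\le n$.
- $\Pi_mx_n=\beta_n$ for $m<n$.

**Lemma 5.** *For each pair $(a,b)\in P^2$, the map $\Pi_m$ respects $(a,b)$ outside a set of submeasure at most $2^{-m}$.*

*Proof.* For large $r$, the map $\Pi_r$ fixes $a$, $b$ and the results of all operations on them, so it respects $(a,b)$. By (C), so does $\Pi_m$, unless $t_n\in B_n(\Pi_na,\Pi_nb)$ for some $n$ with $m<n\le r$. This condition defines an exceptional set at $n$. Now sum the bounds in (b). ∎

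We use the lemma in the following form.

**Computation rule.** Suppose $a$ is computed from given elements of $K$ by $d$ applications of $+,-,\cdot,{}^{-1},g,e$. Outside a set of submeasure at most $d\,2^{-m}$, the value $\Pi_ma$ is the result of the same computation on the $\Pi_m$-images of the given elements, whenever that computation is defined.

For $a\in K$, $m\ge0$ and $0<\varepsilon\le1$, put
$$\|a\|_m=\nu\{\Pi_ma\neq0\},\qquad U(m,\varepsilon)=\{a\in K:\|a\|_m<\varepsilon\}.$$
The quantity $\|a\|_m$ is nondecreasing in $m$, so these sets form a filter base. Also put
$$z_m=x_{m+1}(1-x_{m+1}).$$
We have $z_m\ne0$, since $\Pi_0x_{m+1}$ is not constant on $T$ and hence $x_{m+1}\notin\{0,1\}$.

**Lemma 6.** *The sets $U(m,\varepsilon)$ form a base at $0$ for a nondiscrete metrizable field topology $\tau$ on $K$.*

*Proof.* The computation rule gives
$$\|a-b\|_m,\ \|ab\|_m\le\|a\|_m+\|b\|_m+2^{-m},$$
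$$\|ca\|_m\le\|a\|_m+2^{-m}\qquad(c\in K\cap A_{m+1}),$$
$$\|(1+a)^{-1}-1\|_m\le\|a\|_m+3\cdot2^{-m}\qquad(a\ne-1).$$
Also $\|c\|_m=1$ for nonzero $c\in K\cap A_{m+1}$.

Given $U=U(m,\varepsilon)$ and $c\in K$, let $V=U(m',\varepsilon/3)$ with $m'$ large. Then $-1\notin V$, and the sets $V-V$, $VV$, $cV$ and $(1+V)^{-1}-1$ all lie in $U$. Thus we obtain a field topology. It is Hausdorff and first countable, hence metrizable.

Finally, $\|z_m\|_m\le2\cdot2^{-m}$. So $z_m\to0$, and $\tau$ is not discrete. ∎

**Lemma 7.** *The topology $\tau$ is not locally bounded.*

*Proof.* Fix $U=U(m,\varepsilon)$, and let $N=N(1/2,\varepsilon/2)$. Put
$$E_n=\{\beta_{n+1}=\dots=\beta_{n+N}=1\},\qquad p_n=x_{n+1}\cdots x_{n+N}.$$
By (4.1), and by (c) applied to the sets $\{\beta_i=0\}$, we have $2^{-N}\le\nu(E_n)<\varepsilon/2$ for every $n$.

Let $c\in K^\times$. For large $n$ the computation rule gives
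$$\|c^{-1}p_n\|_n\le\nu(E_n)+N2^{-n}<\varepsilon,$$
so $p_n\in cU$. On the other hand, $\Pi_np_n=1$, and hence $\Pi_0p_n=1$, on $E_n$ outside a set of submeasure at most $N2^{-n}$. So $\|p_n\|_0\ge2^{-N-1}$ for large $n$.

Thus no $c\neq0$ satisfies $cU\subseteq U(0,2^{-N-1})$. Since $\tau$ is nondiscrete, $U$ is unbounded. ∎

## 5. Strict minimality

**Proposition 8.** *The field $(K,\tau)$ is strictly minimal.*

*Proof.* Let $\sigma$ be a topology making $K$ a topological vector space over $(K,\tau)$. Continuity of $a\mapsto a\cdot1$ gives $\sigma\subseteq\tau$. Suppose $\sigma\neq\tau$. Then some $U(m_0,2\varepsilon)$ is not a $\sigma$-neighbourhood of $0$. All neighbourhoods below are neighbourhoods of $0$. Note that a nonzero scalar multiple of a $\sigma$-neighbourhood is again one.

**Step 1.** *For every $\sigma$-neighbourhood $V$ and every $m$, there is $h\in V$ with $\nu\{\Pi_mh=\infty\}\ge\varepsilon$.*

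Choose $n\ge\max(m,m_0)$ with $4\cdot2^{-n}\le\varepsilon$. The $\sigma$-neighbourhood $z_nV$ contains some $f\notin U(m_0,2\varepsilon)$. Then $\|f\|_n\ge2\varepsilon$.

The element $h=z_n^{-1}f\in V$ is computed from $1,x_{n+1},f$ in four operations. Wherever $\Pi_nf\ne0$, the same computation on the images is defined and gives $\infty$. Hence
$$\nu\{\Pi_mh=\infty\}\ge\nu\{\Pi_nh=\infty\}\ge2\varepsilon-4\cdot2^{-n}\ge\varepsilon .$$

**Step 2.** *For $N\ge1$, let*
$$Q_N=\Bigl\{g(h_i)\prod_{j<i}\bigl(1-e(h_j)\bigr):\ 1\le i\le N,\ h_1,\dots,h_i\in K\Bigr\}\subseteq K .$$
*For every $\sigma$-neighbourhood $V_1$ there is a $\sigma$-neighbourhood $V$ with $Q_NV\subseteq V_1$.*

Each $q\in Q_N$ is computed in at most $3N$ operations. Since $g$ and $e$ never take the value $\infty$, the same computation is defined and has a finite result when the $h_j$ are replaced by arbitrary elements of $P$. Therefore
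$$\|z_nq\|_n\le(3N+3)\,2^{-n}\qquad\text{for all }q\in Q_N .$$
Choose a $\tau$-neighbourhood $U$ and a $\sigma$-neighbourhood $V_2$ with $UV_2\subseteq V_1$. For large $n$ we have $z_nQ_N\subseteq U$, and then $V=z_nV_2$ works.

**Step 3.** Make the following choices, in order:

1. a $\sigma$-neighbourhood $V_0$ with $1\notin V_0+V_0$;
2. $m_1$ and $\delta>0$ with $U(m_1,2\delta)\subseteq V_0$;
3. $N=N(\varepsilon,\delta)$ as in Proposition 2(c);
4. a $\sigma$-neighbourhood $V_1$ whose $N$-fold sum lies in $V_0$, and then $V$ as in Step 2;
5. $r_0\ge m_1$ with $3N\,2^{-r_0}\le\delta$.

For $i=1,\dots,N$ in turn, use Step 1 to choose $h_i\in V$ such that
$$B_i=\{\Pi_{r_{i-1}}h_i=\infty\}\quad\text{satisfies}\quad\nu(B_i)\ge\varepsilon,$$
and then choose $r_i>r_{i-1}$ with $h_i\in A_{r_i+1}$. The set $B_i$ depends only on the coordinates in $(r_{i-1},r_i]$. So $\nu(T\setminus\bigcup_iB_i)<\delta$.

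Put $p=\prod_{i=1}^N(1-e(h_i))\in K$. Outside a set of submeasure at most $3N2^{-r_0}\le\delta$ we have
$$\Pi_{r_0}p=\prod_{i=1}^N\bigl(1-e(\Pi_{r_0}h_i)\bigr).$$
All the factors are finite. On $B_i$ the $i$-th factor is $1-e(\infty)=0$. Hence $\|p\|_{r_0}<2\delta$, and so $p\in V_0$.

Since $e(h_i)=h_ig(h_i)$, telescoping gives
$$1=p+\sum_{i=1}^N h_i\,g(h_i)\prod_{j<i}\bigl(1-e(h_j)\bigr).$$
Each term of the sum lies in $Q_NV\subseteq V_1$. Thus $1\in V_0+V_0$, a contradiction. ∎

### Proof of Theorem A

For $s\in\{1,\lambda\}^{\mathbb N}$, let $\tau_s$ be the topology constructed from $x_n=s_ny_n$. By Lemmas 6 and 7 and Proposition 8, it has the required properties. It remains to count these topologies.

In $\tau_s$ we have $x_n(1-x_n)\to0$, and hence $y_n(1-s_ny_n)\to0$. Suppose $\tau_s=\tau_{s'}$, where $s$ and $s'$ differ on an infinite set $D$. Along $D$, both $y_n(1-y_n)$ and $y_n(1-\lambda y_n)$ tend to $0$. So does
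$$\lambda y_n(1-y_n)-y_n(1-\lambda y_n)=(\lambda-1)y_n .$$
Thus $x_n\to0$ along $D$. But $\|x_n\|_0=\nu\{\beta_n=1\}\ge1/2$ by (4.1), a contradiction.

So sequences that differ infinitely often give different topologies, and there are $2^{\aleph_0}$ classes of sequences modulo finite difference. ∎

## 6. Completions

*Proof of Theorem B.* The completion $L$ is a complete metrizable commutative ring containing $K$ as a dense subring. It is not locally bounded, since a bounded neighbourhood in $L$ would meet $K$ in a bounded neighbourhood.

Let $E$ be a unital topological $L$-module and let $0\ne v\in E$. We claim that $a\mapsto av$ is a topological embedding of $L$. Its restriction to $K$ is an embedding by strict minimality. So, given a closed neighbourhood $U$ of $0$ in $L$, there is an open neighbourhood $V$ of $0$ in $E$ with $\{a\in K:av\in V\}\subseteq U$. The open set $\{a\in L:av\in V\}$ lies in the closure of its intersection with $K$, and hence in $U$. This proves the claim. In particular, $Lv$ is complete and therefore closed in $E$.

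For $0\neq v\in L$, the ideal $Lv$ is thus closed. If it were proper, the claim applied to the class of $1$ in $L/Lv$ would make the quotient map injective, which is absurd. So $L$ is a field.

To see that inversion is continuous, let $U$ be a neighbourhood of $0$ in $L$. Choose an open neighbourhood $V$ of $0$ with $-1\notin V$ and $(1+a')^{-1}\in1+U$ for all $a'\in V\cap K$. For $a\in V$, choose $a'\in V\cap K$ with $(a'-a)/(1+a)\in U$. Then
$$(1+a)^{-1}=(1+a')^{-1}\Bigl(1+\frac{a'-a}{1+a}\Bigr)\in(1+U)(1+U).$$
So inversion is continuous at $1$, and hence on $L^\times$.

The claim, applied to one-dimensional spaces $E$, says that $L$ is strictly minimal.

Finally, let $\varphi:L\to R$ be a nonzero continuous ring homomorphism. The closed subgroup $E=\{r\in R:\varphi(1)r=r\}$ is a unital topological $L$-module, and $\varphi(L)=L\cdot\varphi(1)$ is closed in it. ∎
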